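\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{q}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{set}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Characterizing the 95 families of Fano threefolds by their numerical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

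\begin{abstract}
C.~Jiang characterized $X_{66}\subset\bP(1,5,6,22,33)$ and $11$ other families in Iano-Fletcher's list by volume and basket, among $\bQ$-factorial terminal Fano $3$-folds with $\rho=1$. We treat all $95$ families: such a Fano $3$-fold with the numerical data of one of them is a hypersurface of the same type, or a degeneration of one to a complete intersection of codimension $2$.

For $84$ families the same conclusion holds for all canonical Fano $3$-folds. For each of the other $11$ families we give a terminal counterexample with $\rho\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\bC$. A \emph{canonical (weak) Fano $3$-fold} is a projective $3$-fold $X$ with canonical singularities such that $-K_X$ is ample (nef and big). We denote its Reid basket by $B_X$.

J.~A.~Chen and M.~Chen \cite{CC08} proved that $(-K_X)^3\geq\frac1{330}$, and that equality determines $B_X$. Jiang \cite{J1,J2} proved that a $\bQ$-factorial terminal Fano $3$-fold with $\rho=1$ and this volume is a hypersurface $X_{66}\subset\bP(1,5,6,22,33)$. This is the last of the $95$ families
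$$X_d\subset\bP(1,a_1,a_2,a_3,a_4),\qquad a_1\leq a_2\leq a_3\leq a_4,\quad d=a_1+a_2+a_3+a_4,$$
in \cite[16.6]{IF00}. We say that $X$ is \emph{of type No.~$n$} if it has the same volume and basket as the $n$-th family. In \cite[Theorem~1.3]{J2} the same characterization is proved for $12$ types, namely Nos.~14, 34, 53, 70, 72, 82, 88, 89, 90, 92, 94, 95. These results and \cite[Question~1.1]{J2} suggest the following.

\begin{q}\label{main q}
Does every canonical Fano $3$-fold of type No.~$n$ admit a $\bQ$-Gorenstein deformation to a quasi-smooth member of the $n$-th family?
\end{q}

One cannot always expect $X$ itself to be a hypersurface, as the double quadric $X_{2,4}\subset\bP(1^5,2)$ shows; see \cite[\S3.1.1]{BKR}. We answer Question~\ref{main q} for every $n$. Put
$$\cE=\{1,2,9,12,13,20,23,32,39,40,60\}.$$

\begin{thm}\label{mainthm}
Let $X$ be a canonical Fano $3$-fold of type No.~$n$, where $1\leq n\leq95$. Assume that either
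\begin{enumerate}
\item[(a)] $n\notin\cE$, or
\item[(b)] $X$ is $\bQ$-factorial and terminal with $\rho(X)=1$.
\end{enumerate}
Then the anti-canonical ring embeds $X$ as a weighted hypersurface $X_d\subset\bP(1,a_1,a_2,a_3,a_4)$ or as a weighted complete intersection
$$X_{e,d}\subset\bP(1,a_1,a_2,a_3,a_4,e).$$
In the second case either $e=d/2>a_4$, or $e=d/3$ and $n$ is one of $3$, $15$, $35$, $37$, $38$, $57$, $75$, $83$. In both cases $X$ admits a $\bQ$-Gorenstein deformation to a quasi-smooth member of the $n$-th family.
\end{thm}

The set $\cE$ cannot be made smaller.

\begin{thm}\label{mainthm2}
For every $n\in\cE$ there is a Fano $3$-fold of type No.~$n$ with terminal quotient singularities and $\rho\geq2$. It does not deform to a member of the $n$-th family.
\end{thm}

In particular, $\bQ$-factoriality, terminality and $\rho=1$ can all be removed from the theorems of \cite{J2}.

\begin{cor}\label{cor}
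Let $X$ be a canonical weak Fano $3$-fold with $(-K_X)^3=\frac1{330}$, or more generally of one of the $12$ types above. Then its anti-canonical model is a hypersurface $t^2+F_0(x,y,z,w)=0$ of degree $d$ in $\bP(1,a_1,a_2,a_3,a_4)$.
\end{cor}

We do not claim that every $X_{e,d}$ allowed by Theorem~\ref{mainthm} occurs, and we do not classify all counterexamples for $n\in\cE$.

As in \cite{J1,J2}, we recover the anti-canonical ring by comparing its Hilbert series with those of subrings. The first step is to show that a general member of $|-K_X|$ is prime. For $\rho=1$ this is the Riemann--Roch argument of \cite[2.18]{Ale94} and \cite[Theorem~3.2]{CJ16}. We replace its vanishing theorem by a monotonicity under flips, proved with the factorization of Chen and Hacon \cite{CH11}. We then study the first relation of the ring. If it occurs too early, then $X$ is birationally a double cover of a simpler hypersurface or a fibration in curves of genus one. We treat these two cases with the trace map and the Weierstrass $\wp$-function respectively.

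\section{Reid's Riemann--Roch formula and flips}\label{sec 2}

Let $V$ be a projective $\bQ$-factorial canonical $3$-fold. For a Weil divisor $D$ put
$$\psi(D)=2\chi(D)+2\chi(-D)-4\chi(\OO_V)=2\chi(D)-2\chi(K_V+D)-4\chi(\OO_V).$$
This is an even integer, and $\psi(-D)=\psi(D)$.

Suppose that $V$ is terminal. At a basket point $(b,r)$, that is, a point of type $\frac1r(1,-1,b)$, write $D\sim-jK_V$ locally and let $i$ be the residue of $jb$ modulo $r$. Reid's formula \cite[10.2]{YPG} gives
\begin{equation}\label{RR}
\psi(D)=-K_V\cdot D^2-\varphi(D),\qquad \varphi(D)=\sum_{B_V}\frac{i(r-i)}r.
\end{equation}
The function $\varphi$ is subadditive, and $\varphi(D)\geq\frac12$ unless $D$ is Cartier. Since $\psi(D-K_V)-\psi(D)-\psi(-K_V)$ is even,
\begin{equation}\label{cong}
K_V^2\cdot D\equiv-\sum_{B_V}\frac{ib}r\pmod{\bZ}.
\end{equation}

A \emph{$w$-morphism} is an extremal divisorial contraction of terminal $3$-folds to a point of index $r>1$, with discrepancy $1/r$. The rounding in the next lemma is used in \cite{Kk15,JL25}.

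\begin{lem}\label{lem div}
Let $g\colon V\to V'$ be an extremal divisorial contraction of projective $\bQ$-factorial canonical $3$-folds, with $K_V=g^*K_{V'}+aE$.
\begin{enumerate}
\item $\psi(\lfloor g^*D'\rfloor)=\psi(\lceil g^*D'\rceil)=\psi(D')$ for every Weil divisor $D'$.
\item If $g$ is a $w$-morphism, then $\psi(D)\leq\psi(g_*D)$ for every $D$.
\item If $V,V'$ are terminal and $\chi(\OO_V)=1$, then $\psi(E)\geq-2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $D=g^*D'-\tau E$. Replacing $D$ by $-D$, we may assume $\tau\geq0$. Then $D$ and $K_V+D$ have no higher direct images, by Kawamata--Viehweg vanishing. If $\tau<1$, their direct images are $\OO(D')$ and $\OO(K_{V'}+D')$. This gives (1).

In (2), a general local section of $-K_{V'}$ vanishes along $E$ to order exactly $a$ \cite[\S2.3]{CH11}. Multiplication by it gives an injection
$$\OO(K_{V'}+D')/g_*\OO(K_V+D)\hookrightarrow\OO(D')/g_*\OO(D).$$
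Comparing lengths proves (2).

In (3), $K_V-E$ and $-E$ have no higher direct images, and $g_*\OO(K_V-E)$ has finite colength in $\OO(K_{V'})$. Hence $\chi(E)=-\chi(K_V-E)\geq1$ and $\chi(-E)=1-\chi(\OO_{g(E)})\geq0$.
\end{proof}

\begin{lem}\label{lem flop}
A flop $V\dashrightarrow V^+$ of projective $\bQ$-factorial terminal $3$-folds preserves $\psi$.
\end{lem}
\begin{proof}
The base $Z$ of the flop is terminal, and $K_V\cdot D^2$ is preserved. Fix a non-Gorenstein point $o\in Z$. Both $V$ and $V^+$ have the basket of $o$ over it. Let $\epsilon$ be the difference of its contributions to $\varphi(D)$ and $\varphi(D^+)$. We must show that $\epsilon=0$. Apply \eqref{RR} after replacing $Z$ by a compactification of a neighborhood of $o$ that is smooth away from $o$. This shows $\epsilon\in2\bZ$. We now use the classification in \cite{Mo85,YPG}, and describe flops as in \cite{Ko89,Ko91}.

For types $cAx/2$, $cD/3$ and $cE/2$, the baskets are $2\times(1,2)$, $2\times(1,3)$ and $3\times(1,2)$. So $|\epsilon|<2$.

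For type $cA/r$, the index one cover is $xy=\prod f_i(z^r,u)$, with $f_i$ irreducible in $\bC\{z^r,u\}$. The divisor $D$ pulls back to $\Div(h)+\sum m_i(x=f_i=0)$ with $h$ semi-invariant. The cover of $V$ has charts $x_ky_k=F_k$, where the $F_k$ are obtained by grouping and ordering the $f_i$, and $x=x_k\prod_{j<k}F_j$. For $V^+$ the order is reversed. As $D$ is $\bQ$-Cartier, $m_i$ takes a single value $m(k)$ on the $k$-th group. The class of $D$ at the origin of the $k$-th chart is the character of $hx^{m(k)}$. It does not depend on the order, so $\epsilon=0$.

For type $cD/2$, the cover is $u^2=f(x,y,z)$ with $f(0,0,z)\neq0$, and the covering involution $\mu$ changes the signs of $u,x,y$. Let $\iota$ change the sign of $u$ only. For an effective divisor $G$ on the germ $Z$, the pullback of $G+\iota^*G$ is defined by a semi-invariant $h(x,y,z)$. Over a general point of the $z$-axis, $\mu$ exchanges the two sheets. There $h$ is a unit times a function $h_1\cdot\mu^*h_1$, so $h$ is invariant. Thus $\iota^*G\sim-G$. Hence $\iota$ lifts to an isomorphism between the germs of $V$ and $V^+$ identifying the classes of $-D$ and $D^+$, and $\epsilon=0$.

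For type $cAx/4$, the basket consists of $(1,4)$ and points $(1,2)$. Suppose that $D$ has residue $i$ at the first point and is non-Cartier at $k$ of the others. The preceding argument applies to the double cover defined by $2K_Z$, on which $D$ is non-Cartier at $2k$ or $2k+1$ basket points, according to the parity of $i$. So $k$ is preserved, and $|\epsilon|\leq1$.
\end{proof}

\begin{prop}\label{prop psi}
Let $V$ be a $\bQ$-factorial terminal weak Fano $3$-fold. If $D$ is a prime divisor with $K_V^2\cdot D>0$ and $|K_V+D|=\emptyset$, then $\psi(D)\geq2h^0(D)-4$.
\end{prop}
\begin{proof}
By \cite[Theorem~1.1]{CH11}, a terminal flip is a composition of inverses of $w$-morphisms, flops and divisorial contractions. Carry $D^+$ backwards through these maps by push-forward, strict transform and rounded-down pullback, respectively. The result is $D$. By Lemmas~\ref{lem div} and~\ref{lem flop}, $\psi(D)\geq\psi(D^+)$.

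After flops, we may assume that $D$ is nef over the anti-canonical model. Run the $D$-MMP with scaling of $-K_V$ until $D$ is contracted or $D-K_V$ becomes nef. All these steps are $K$-negative. In the first case $h^0(D)=1$, and Lemma~\ref{lem div}(3) applies. In the second case, on the last model we have $\chi(D)=h^0(D)$ by vanishing. Also $\chi(-D)=1-\chi(\OO_D)\geq0$, since $h^2(\OO_D)=h^0(K+D)=0$.
\end{proof}

\section{Anti-canonical divisors}\label{sec 3}

Until the end of Section~\ref{sec 5}, $X$ is as in Theorem~\ref{mainthm}, and
$$R=\bigoplus_{m\geq0}H^0(X,-mK_X),\qquad L=-K_X.$$
By \cite[Lemma~2.1]{J2}, $L^3=d/(a_1a_2a_3a_4)$ and the Hilbert series of $R$ is
$$P_R=\frac{1-T^d}{\Pi},\qquad \Pi=(1-T)\prod_{i=1}^4(1-T^{a_i}).$$
We use the following properties of the list \cite[16.6]{IF00}: any three of the $a_i$ have no common factor, every index in the basket is at most $a_4$, and $d\leq3a_4$ unless $n=1$. Write $L^3=N/r_X$, where $r_X$ is the least common multiple of the indices.

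\begin{prop}\label{prop prime}
\begin{enumerate}
\item If $n\in\cE$, so that \textup{(b)} holds, then $R$ is factorial.
\item If $n\neq18$, then a general member of $|L|$ is a prime divisor.
\item If $n=18$, then $|2L|$ is not composed with a pencil, and no pencil in $|2L|$ has a fixed divisor.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A torsion class $D$ of prime order $p$ has $\chi(\pm D)=0$, so $\varphi(D)=4$. Then the indices divisible by $p$ add up to at least $16$. For $n\in\cE$ they add up to at most $12$. So the class group is $\bZ A$, say with $L\sim kA$. As $r_XA^3\in\bZ$, we have $k^3\mid N$. The values of $N$ are $4,5,3,5,11,13,7,4,3,19,2$. Hence $k=1$, and $R$ is factorial.

(2) By (1) we may assume $n\notin\cE$. Suppose that a general $S\in|L|$ is not prime. We compute on a $\bQ$-factorial terminalization. The strict transform $D$ of a component of $S$ has $0<L^2D<L^3$. Proposition~\ref{prop psi} and the Hodge index theorem give
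\begin{equation}\label{hodge}
\varphi(D)+2h^0(D)-4\leq LD^2\leq\frac{(L^2D)^2}{L^3}<L^3.
\end{equation}

Suppose that $a_1=1$, and choose $D$ movable. Since $L^3\leq2$, we get $h^0(D)=2$. Hence $L^2D\leq L^3/(h^0(L)-1)$. According to the list, there are four cases:
\begin{itemize}
\item $h^0(L)=4$ and $L^3=2$;
\item $h^0(L)=3$ and $L^3\leq\frac32$;
\item $n=7$, where $L^3=\frac23$ and $r_X=6$, so that $L^2D\leq\frac12$;
\item $L^3\leq\frac12$.
\end{itemize}
In each case $0<L^2D<1$ and $\varphi(D)<\frac12$. So $D$ is Cartier, which contradicts \eqref{cong}.

Suppose that $a_1\geq2$, and write $L^2D=j/r_X$ with $0<j<N$. Table~\ref{tableA} lists all the remaining types with $N>1$. Its last column gives the values of $j$ for which \eqref{cong} has a solution with $\varphi<2+L^3$, as required by \eqref{hodge}.

\begin{table}[ht]
\caption{Possible degrees of components}\label{tableA}
\begin{tabular}{|l|l|l|l|}
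\hline
No. & basket & $N/r_X$ & $j$\\ \hline
33 & $(1,2),(1,3),(2,5),(3,7)$ & $17/210$ & $6,14,15$\\
38 & $2\times(1,2),(2,5),(3,8)$ & $3/40$ & $1$\\
42 & $2\times(1,2),(1,3),2\times(2,5)$ & $2/30$ & none\\
44 & $3\times(1,2),(1,6),(3,7)$ & $2/42$ & none\\
55 & $2\times(1,2),2\times(1,3),(3,7)$ & $2/42$ & none\\
57 & $2\times(1,3),2\times(1,4),(2,5)$ & $2/60$ & none\\
58 & $(1,2),(2,7),(3,10)$ & $2/70$ & $1$\\
61 & $(1,4),(3,7),(2,9)$ & $5/252$ & none\\
65 & $(1,2),(1,5),(5,11)$ & $3/110$ & none\\
66 & $(1,3),(1,5),(1,6),(3,7)$ & $3/210$ & none\\
77 & $2\times(1,2),(1,5),(4,9)$ & $2/90$ & none\\
78 & $2\times(1,4),(1,5),(3,7)$ & $2/140$ & none\\
85 & $(1,3),(1,5),(4,11)$ & $2/165$ & none\\ \hline
\end{tabular}
\end{table}

The values of $j$ for the components of $S$ add up to $N$, so only Nos.~38 and~58 remain. For these the residues of $D$ are uniquely determined, and $\varphi(D)=\frac{67}{40}$ or $\frac{123}{70}$. Then $\psi(D)=-2$, so $-\frac13<LD^2<0$. If $D'$ is a different component, then $D'-D$ is Cartier and $LDD'\geq0$. Hence $LDD'\geq LD^2+1$ and $L(D+D')^2>\frac23>L^3$, contradicting the Hodge index theorem.

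Thus $S=ND$ on $X$. On a small $\bQ$-factorialization, vanishing gives $\psi(D)\geq-2$ and $\psi((N-1)D)\geq-2$. Extract the crepant divisors one at a time, rounding the first divisor down and the second one up. By Lemma~\ref{lem div}(1) we obtain $L\sim D_1+D_2$ on a terminalization, with $\psi(D_i)\geq-2$. The Hodge index theorem gives $LD_1D_2>0$. By \eqref{RR} and subadditivity, $\psi(L)>-4$. But $\psi(L)=2h^0(L)-6=-4$.

(3) Here $L^3=\frac15$, $h^0(L)=1$, $h^0(2L)=3$ and $B_X=\{6\times(1,2),(2,5)\}$. If the assertion fails, there is a movable prime divisor $D$ with $L^2D=j/10$ and $1\leq j\leq3$. Then $0\leq LD^2\leq j^2/20$. By \eqref{cong}, its residue at $(2,5)$ is $j$, and the number of points $(1,2)$ where it is non-Cartier has the parity of $j$. For $j=1,3$, formula \eqref{RR} gives $LD^2\equiv\frac3{10},\frac7{10}$ modulo $\bZ$, which is impossible. For $j=2$ we have $|K+D|=\emptyset$, since $h^0(L)=1$. Then Proposition~\ref{prop psi} gives $LD^2\geq\frac65$, again a contradiction.
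\end{proof}

\section{Subrings of the anti-canonical ring}\label{sec 4}

\begin{set}\label{setup}
\begin{enumerate}
\item Take a general $x\in R_1$, and put $S=\Div(x)$ and $U=X\setminus S$. A bar denotes reduction modulo $x$. We also regard $u\in R_m$ as the function $u/x^m$ on $U$.
\item Let $\Omega$ be a rational $3$-form with divisor $-S$. The form $\omega=dx\wedge\Omega$ generates the canonical module of $R$.
\item For a divisorial valuation $v$ of $\bC(X)$ put
$$\lambda(v)=v(S)=\max_u\frac{-v(u)}{\deg u},\qquad\nu(v)=1+\ord_v\Omega.$$
As $X$ is canonical, $\lambda(v)+\nu(v)\geq1$. Computing on a terminalization shows $r\lambda(v)\in\bZ$, where $r$ is $1$ or an index in $B_X$.
\item Choose minimal homogeneous generators $x,y,z,w,t,\dots$ of $R$, ordered by degree. Let $f$ be a relation of the smallest degree, and put $e=\deg f$.
\end{enumerate}
\end{set}

We will use the elementary inequality
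\begin{equation}\label{log}
1+\ord_v(dg_1\wedge dg_2\wedge dg_3)\geq v(g_1)+v(g_2)+v(g_3).
\end{equation}
Under a finite field extension, both sides are multiplied by the ramification index.

\begin{lem}\label{lem index}
The index of a non-Gorenstein point $P\in X$ is an index in $B_X$.
\end{lem}
\begin{proof}
Take the index one cover at $P$, and an equivariant resolution dominating the induced cover of a terminalization, such that the reduced fiber $F$ over $P$ has simple normal crossings. For $i>0$ the surjection $H^i(F,\bC)\to H^i(F,\OO_F)$ factors through the $i$-th direct image of the structure sheaf, which vanishes. By the holomorphic Lefschetz formula \cite{BFQ}, a generator of the covering group has a fixed point on $F$. Its image on the terminalization has the same index as $P$.
\end{proof}

Recall that the index of $P$ is the greatest common divisor of the degrees of the generators not vanishing at $P$.

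\begin{lem}\label{lem first}
The elements $x,y,z$ are algebraically independent, and $a_3<e\leq d$. The generators of degree less than $e$ have degrees $1$ and the $a_i<e$. Moreover $e\geq2a_2$. If $n\neq18$, then $\bar f$ is irreducible, and $e>2a_1$ unless $a_3=1$.
\end{lem}
\begin{proof}
For $n=18$, independence follows from Proposition~\ref{prop prime}(3). Otherwise, the elements of $R$ algebraic over $\bC[x,y]$ form the section ring of an effective $\bQ$-divisor on a curve, which is $\bP^1$ as $X$ is rationally connected. Since $x$ is prime in this ring, the divisor is $1/a$ times a point. So the ring has two generators, and does not contain $z$. It follows that $e>\deg w$, and the assertions on degrees can be read from $P_R$. For $n=18$ this gives $e\geq4=2a_2$.

Let $x$ be prime. If $\bar f$ were reducible, one of its factors would lie in $xR$, giving a relation of smaller degree. So $\bar f$ is irreducible, and has a monomial not divisible by $y$. Thus $e\geq2a_2$. If $a_3>1$ then $a_3>a_1$, and $e=2a_1$ would make $\bar f$ a binary quadratic form.
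\end{proof}

\subsection{Double covers}
Consider a normal subring $B\subset R$ of one of the following forms:
\begin{enumerate}
\item[(A)] $B=\bC[x,y,z,w,t]/(f)$ with $a_4<e<d$. Put $m=e$.
\item[(B)] $B=\bC[x,y,z,w,u_0]/(f)$ is factorial, $f\in\bC[x,y,z,w]$, $\deg u_0=e<a_4$, and $d<3a_4$. Put $m=a_4$.
\end{enumerate}
Then $P_B=(1-T^m)/\Pi$. So $R_j=B_j$ for $j<m$, and $R_m=B_m\oplus\bC u$ for some $u$. Let $Y=\Proj B$ and $H=(x=0)\subset Y$. Then $-K_Y\sim(1+d-m)H$. For a divisor $E$ on $Y$ put $\deg E=H^2E/H^3$.

In case (A), a prime divisor $E\neq H$ satisfies
\begin{equation}\label{plane}
\deg E\geq a_1a_2/e,\quad\text{and}\quad\deg E\geq a_1a_3/e\ \text{ unless $E$ is a plane.}
\end{equation}
Here a \emph{plane} is a divisor on which the functions $y,z$ are constant. To see \eqref{plane}, project $E$ dominantly to some $\bP(1,a_i,a_j)$.

\begin{lem}\label{lem trace}
The map $X\dashrightarrow Y$ has degree $2$, and $\Tr\Omega=0$. Moreover, either
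\begin{enumerate}
\item $R=B[u]$ and $X=X_{e,d}\subset\bP(1,a_1,\dots,a_4,e)$, or
\item $u\in\Frac B$, and its pole divisor $Z$ as a section of $mH$ satisfies $0<\deg Z\leq s:=d/2-m$.
\end{enumerate}
\end{lem}
\begin{proof}
Resolve the map by $\pi\colon W\to X$ and $g\colon W\to Y$, and let $k$ be its degree. The divisor $\Lambda=\pi^*S-g^*H$ is effective. From $\pi^*S\cdot(g^*H)^2\leq L^3$ we get
\begin{equation}\label{vol}
k+\deg g_*\Lambda\leq d/m.
\end{equation}
So $k\leq2$. If $k=1$, pushing forward $\Div\Omega+\pi^*S\geq0$ gives $1+d-m\leq d/m$, which is false for $1<m<d$. Thus $k=2$.

A component of $\Lambda$ dominating a divisor $E$ of $Y$ has coefficient less than $1$. This follows from \eqref{vol} if $\deg E\geq1$. Otherwise we are in case (A), and we use \eqref{plane} and $d-2m\leq a_1+a_2-2<a_1a_2$. Hence $\Div\Omega+g^*H\geq0$ over the codimension one points of $Y$, and $\Tr\Omega\in H^0(K_Y+H)=0$.

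If $u\in\Frac B$, then $Z\neq0$ by normality and $2Z\leq mg_*\Lambda$. This gives (2).

Otherwise $\Tr(u\Omega)\neq0$, because the trace form is non-degenerate. Let $Z'\leq mg_*\Lambda$ be the push-forward of the pole divisor of $u$ as a section of $g^*(mH)$. Then $\Tr(u\Omega)$ is a section of $K_Y+(m+1)H+Z'$, which has degree at most $0$. So $Z'=\Div(b)$ with $b\in B_{d-2m}$. By Gauss's lemma, $b$ times the minimal polynomial of $u$ has coefficients in $B$ and generates the relations of $B[u]$. It has degree $d$. Hence $P_{B[u]}=P_R$, which gives (1).
\end{proof}

\begin{lem}\label{lem poles}
In case (2) of Lemma~\ref{lem trace}, assume that $x$ is prime in $R$.
\begin{enumerate}
\item If the monomials of degree $m+1$ in the generators of $B$ other than $x$ have a common variable, then $Z\neq H$.
\item If $bu=c$ with $b,c\in B$, $\deg b<m$ and $\bar b\neq0$, then $\bar b\nmid\bar c$ in $B/xB$.
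\item If $Z=\beta H$ and $B[1/x]$ is factorial, then $\beta\neq s-\frac12$.
\item If $Z=sH$ and $e\nmid d/2$, then $X$ has a point of index divisible by $\gcd(e,d/2)$. If $e\nmid d$, this index is $e$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise $xu=\xi c+xc'$, where $\xi$ is the common variable. Then $c\in xR$ and $\deg c\leq m$. So $c\in xB$ and $u\in B$, a contradiction.

(2) Otherwise $b(u-c')\in xR$ for some $c'\in B$, so $u\in B+xR_{m-1}=B$.

For (3) and (4), suppose that $Z=\beta H$ with $\beta\in\{s-\frac12,s\}$. The ring $B[u]$ is defined over $B$ by one equation $x^\beta u=c$, so $P_{B[u]}=(1-T^{m+\beta})/\Pi$. Put $B^+=R\cap B[1/x]$. This is a Krull domain containing $B[u]$, and $x$ is prime in it.

We first show that $R$ is integral over $B^+$. If $\beta=s$, then $L^3$ is twice the degree of $B[u]$. The argument for \eqref{vol}, applied to the normalization of $B[u]$, shows that no element of $R$ has a pole over a divisor of that normalization. So $R$ is integral over $B[u]$.

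If $\beta=s-\frac12$, then $B^+$ is factorial by Nagata's criterion. Suppose that $R$ is not integral over it. Then there are a homogeneous prime $b\in B^+$ and a normalized valuation $v$ of $\Frac R$ over $b$ which is negative somewhere on $R$. Let $h\in R_l$ maximize $-v(h)/l$, and put $M=-v(h)$. The value of $\lambda$ on $v|_{\bC(X)}$ is $M/l$ if $b\neq x$. It is $1+M/l$ if $b=x$, when $v$ is conjugate to the order along $S$. In both cases $M/l\geq1/a_4$.

Choose a homogeneous $\theta_0\in R\setminus\Frac B$. Choose homogeneous $g_1,\dots,g_M\in R$ whose values are distinct modulo $M$ and less than $\min\{0,v(\theta_0)\}$. The products of the $g_ih^j$ with lifts of a basis of $B^+/(b)$ are linearly independent modulo $B^+\oplus B^+\theta_0$. Therefore
$$P_R\geq P_{B^+}\Big(1+T^{\deg\theta_0}+\frac{1-T^{\deg b}}{1-T^l}\sum_iT^{\deg g_i}\Big)\qquad(0<T<1).$$
Letting $T\to1$ gives $d\geq(2+1/a_4)(m+\beta)>d$, a contradiction.

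So $R$ is finite over $B^+$, which is the invariant ring of the involution over $\Frac B$. The form $\omega$ is anti-invariant, as $\Tr\Omega=0$. Hence the anti-invariant part of $R$ is isomorphic to the canonical module of $B^+$. This module is free, because it is free after inverting the prime $x$. Thus $R=B^+\oplus B^+\theta$, with $\kappa=\deg\theta>m\geq a_4$.

If $2\kappa\nmid d$, then $P_{B^+}=P_R/(1+T^\kappa)$ has a pole at a primitive $2\kappa$-th root of unity. Then the elements of $B^+$ of degree not divisible by $2\kappa$ have a common zero. A point of $X$ above it has index divisible by $\kappa$, contradicting Lemma~\ref{lem index}. So $2\kappa\mid d$, and therefore $d=2\kappa$. This proves (3), where $d$ would be odd.

In (4) we get $B^+=B[u]$ by comparing Hilbert series. As $e\nmid d/2$, the coordinate point of the generator of degree $e$ lies on $\Proj B[u]$. At a point of $X$ above it, the only other generator that can be non-zero is $\theta$, and only if $e\mid d$.
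\end{proof}

\subsection{Jacobian derivations}
Put $A=\bC[x,y,z]$, and let $A'$ be the ring of elements of $R$ algebraic over $A$. Let $K'$ be the algebraic closure of $\bC(y,z)$ in $\bC(X)$, and let $C$ be the smooth projective curve over $K'$ with function field $\bC(X)$. Its \emph{points at infinity} are the places $v$ with $\lambda(v)>0$. Put $\zeta=\sum\lambda(v)\deg v$. The differential $\Omega/(dy\wedge dz)$ on $C$ has divisor $\sum(\nu(v)-1)v$, supported at infinity.

A finitely generated graded ring between $A$ and $A'$ defines a nef and big $\bQ$-divisor $H$ on a smooth projective model $\Sigma$ of $K'$, namely the pullback of $(x=0)$. We may assume that its support has simple normal crossings. The pullback of $H$ is bounded by that of $S$, so $\zeta H^2\leq L^3$. In particular, if $g\in A'_l$ has an irreducible equation of degree $e_0$ over $A$, then
\begin{equation}\label{zeta}
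\zeta e_0\leq\frac{dl}{a_3a_4}.
\end{equation}

The formula $J(g)=dx\wedge dy\wedge dz\wedge dg/\omega$ defines a derivation of $R$ of degree $a_1+a_2$. For a non-zero homogeneous $c\in\Frac A'$, we call $cJ$ \emph{regular} if it preserves $R$. For $g\in R\cap\Frac A$, the derivation $(\partial g/\partial z)J$ is regular, since it is the Jacobian with $g$ in place of $z$.

\begin{lem}\label{lem wp}
Let $\partial=cJ$ be regular of degree $\delta$.
\begin{enumerate}
\item $\nu(v)\leq\delta\lambda(v)$ at every point at infinity.
\item If $\nu(v)=1$ at all these points, then $C$ has genus one, and there is $\wp\in R_{2\delta}$ with a double pole at each of them.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $g\in R_l$ has $v(g)=-l\lambda(v)<0$, then $v(\partial g)=v(g)-\nu(v)$. This is at least $-(l+\delta)\lambda(v)$.

(2) The differential has no zeros or poles. So a general orbit of $\partial$ on $\Spec R$ is an elliptic curve $\bC/\Gamma$ with points $p_i$ removed, and $\partial=d/d\tau$ on it. The functions $\sum_i\wp_\Gamma(\tau-p_i)$ are determined algebraically by $C$ and $\partial$. They define a homogeneous element $\wp\in\Frac R$ of degree $2\delta$.

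Near any smooth point of $\Spec R$ there is $\varepsilon>0$ such that the flow of $\partial$ exists for complex times $|\tau|<\varepsilon$, and a non-constant orbit does not return to its starting point in that time. So the non-zero periods and the distances to the $p_i$ are at least $\varepsilon$. This bounds the absolutely convergent series for $g_2$, $g_3$ and $\wp_\Gamma'$. By the Weierstrass equation it bounds $\wp_\Gamma$. Thus $\wp$ has no pole, and $\wp\in R$ by normality.
\end{proof}

\begin{lem}\label{lem form}
If $H^0(\Sigma,K_\Sigma+\lceil jH\rceil)\neq0$ for an integer $j\geq1$, then there is a regular derivation of degree $j-1$.
\end{lem}
\begin{proof}
Let $\eta$ be such a form, $g\in R_l$, and $v$ the order along a prime divisor of $X$. Since $(\Sigma,\lceil jH\rceil-jH)$ is klt, \eqref{log} gives $1+\ord_v(\eta\wedge dg)>-(j+l)v(S)$ when $v$ is non-trivial on $K'$. The same inequality is clear when $v$ is trivial on $K'$. So $\eta\wedge dg/\Omega\in R_{l+j-1}$.
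\end{proof}

\begin{lem}\label{lem denom}
Assume that $x$ is prime, and that $q/y^j\in R$ with $j\geq1$ and $q\in A\setminus yA$. Then $J/y$ is regular. If $\deg_zq\leq j$, then $J/y^2$ is regular.
\end{lem}
\begin{proof}
We need only consider a component of $\Div(y)$ in $U$. Let $v$ be its valuation. As $q$ vanishes on this component, $z$ is constant on it. By \eqref{log}, $v(Jg)\geq v(y)$ for all $g\in R$.

Suppose that $\deg_zq\leq j$ and $v(Jg)<2v(y)$ for some $g$. For a Puiseux root $\xi(y)$ of $q$ we have $dy\wedge dz=dy\wedge d(z-\xi)$. Hence $v(z-\xi)\leq v(y)$ by \eqref{log}. Since $v(q)\geq jv(y)$, there are exactly $j$ roots, and equality holds for each. Their mean lies in $\bC(y)$, so all of them are $\beta+O(y)$ for one $\beta\in\bC$. Then $(z-\beta)/y$ is integral over $\bC[y]_{(y)}[q/y^j]$. So $y$ divides the minimal generator $z-\beta x^{a_2}$ in $R$, which is absurd.
\end{proof}

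\section{Proof of the main theorem}\label{sec 5}

There are two cases. Either $e>a_4$ and $x,y,z,w,t$ generate a ring of dimension $4$, or $R_j\subset A'$ for all $j<e$.

\begin{prop}\label{prop A}
In the first case, $X=X_d$ or $X=X_{e,d}$ with $e=d/2$.
\end{prop}
\begin{proof}
Let $B=\bC[x,y,z,w,t]/(f)\subset R$. If $e=d$, then $P_B=P_R$ and we are done. Assume $e<d$.

The ring $B$ is normal. Otherwise it is singular at a homogeneous prime $\mathfrak p$ of height one, and $B:\mathfrak p$ is contained in its normalization, hence in $R$. By duality, $(B:\mathfrak p)/B\cong\omega_{B/\mathfrak p}(d+1-e)$. The differentials of three coordinates independent modulo $\mathfrak p$ give a non-zero element of this module of degree less than $e$. This contradicts $R_j=B_j$ for $j<e$.

We apply Lemma~\ref{lem trace}. In case (1), if $e\nmid d$, the coordinate point of $u$ lies on $X$ and has index $e>a_4$. This is impossible by Lemma~\ref{lem index}. So $e\mid d$, and $e=d/2$.

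It remains to exclude case (2). Here $a_4<e<d/2$, so $n\neq18$ and $\bar f$ is irreducible. Table~\ref{tableB} lists all cases in which $\bC[y,z,w,t]$ has an irreducible element of such a degree.

\begin{table}[ht]
\caption{First relations with $a_4<e<d/2$}\label{tableB}
\small
\begin{tabular}{|l|l|l|l|l||l|l|l|l|l|}
\hline
No. & $a_1,\dots,a_4$ & $e$ & $s$ & $a_1a_2/e$ & No. & $a_1,\dots,a_4$ & $e$ & $s$ & $a_1a_2/e$\\ \hline
9 & 1,2,3,3 & 4 & 1/2 & 1/2 & 47 & 1,5,7,8 & 10 & 1/2 & 1/2\\
20 & 1,3,4,5 & 6 & 1/2 & 1/2 & 48 & 2,3,7,9 & 10 & 1/2 & 3/5\\
23 & 2,3,4,5 & 6 & 1 & 1 & 49 & 3,5,6,7 & 10 & 1/2 & 3/2\\
27 & 2,3,5,5 & 6 & 3/2 & 1 & 60 & 4,5,6,9 & 10 & 2 & 2\\
33 & 2,3,5,7 & 8 & 1/2 & 3/4 & 61 & 4,5,7,9 & 12 & 1/2 & 5/3\\
36 & 1,4,6,7 & 8 & 1 & 1/2 & 66 & 5,6,7,9 & 12 & 3/2 & 5/2\\
39 & 3,4,5,6 & 8 & 1 & 3/2 & 69 & 4,6,7,11 & 12 & 2 & 2\\
40 & 3,4,5,7 & 8 & 3/2 & 3/2 & 79 & 3,5,11,14 & 15 & 3/2 & 1\\
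40 & 3,4,5,7 & 9 & 1/2 & 4/3 & 84 & 7,8,9,12 & 16 & 2 & 7/2\\
45 & 3,4,5,8 & 9 & 1 & 4/3 & & & & &\\ \hline
\end{tabular}
\end{table}

If $n\neq36$, then \eqref{plane} and $\deg Z\leq s$ show that $Z$ is a single reduced plane or a multiple of $H$.

\medskip
\emph{$Z$ is a plane.} Then $n\in\{9,20,23,27,40,47,60,69,79\}$. After a coordinate change, $Z=(y=z=0)$ and $f=yf_1-zf_2$. So the irreducible element $y$ is not prime in $R$, and $n\notin\cE$. For $n=27$, such an $f$ involves only $x,y,z$, which is impossible.

For $n=47,69,79$ we use $B:(y,z)=B+Bf_2/y$. Modifying $u$ by an element of $B$, we have $u=cf_2/y$ with $c\in\bC[x,w,t]$ of degree $a_1+a_2$. No monomial in $w,t$ has this degree, so $x\mid c$. This contradicts Lemma~\ref{lem poles}(2).

\medskip
\emph{$Z=\beta H$.} Since $2e<d<3e$, Lemmas~\ref{lem poles}(4) and~\ref{lem index} exclude $\beta=s$. So $\beta=1$ and $n\in\{27,40,60,66,69,79,84\}$. Lemma~\ref{lem poles}(1) excludes all of these except $n=40$ with $e=8$. In that case $f$ contains $xt$. Otherwise $f$ modulo $y$ would be a quadratic form in $z,x^4$, whereas $y$ is prime in $R$. So $B[1/x]$ is factorial, and Lemma~\ref{lem poles}(3) gives a contradiction.

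\medskip
\emph{$n=36$.} Write $f=z^2+p_1t+p_2w+p_8$, with $p_i\in\bC[x,y]$ of degree $i$. If $p_1=0$, then $\bar p_2\neq0$, and Lemma~\ref{lem denom} applied to the factors of $p_2$ shows that $J/p_2$ is regular. Its degree is $3$. By \eqref{zeta}, $\zeta\leq\frac9{28}$, so a point at infinity has $1\leq\nu\leq3\lambda<1$. Hence $p_1\neq0$.

A prime divisor on which the function $y$ is non-constant has degree at least $3$. So $Z$ lies in members of the pencil $\langle x,y\rangle$. These have degree $1$ and are prime, except that $(p_1=0)$ may be a sum of two planes, each of degree $\frac12$. Every monomial of degree $9$ in $y,z,w,t$ is divisible by $y$. By Lemma~\ref{lem poles}(1) and~(2), $Z$ is not a member of the pencil.

So we may assume that $p_1=y$ and that $Z$ is a sum of at most two planes in $(y=0)$. Then $c=y^2u\in B$ vanishes on at least two such planes, counted with multiplicity. Hence $\bar c$ has order at least $2$ along the curve $(y=z=0)\subset H$, where $z$ has order $1$ and $y$ has order $2$. So $\bar c$ does not contain $zw$. All other monomials of degree $10$ are divisible by $y^2$, contradicting Lemma~\ref{lem poles}(2).
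\end{proof}

\begin{prop}\label{prop B}
If $R_j\subset A'$ for all $j<e$, then $X=X_{e,d}$ with $e=d/3$, and $n\in\{3,15,35,37,38,57,75,83\}$.
\end{prop}
\begin{proof}
We begin with two general observations.

\begin{claim}\label{claim delta}
$C$ has genus one, and $\nu=1$ at infinity. Every regular derivation has degree $\delta\geq e/2$. If equality holds for one of them, and $a_4=3\delta=d/2$, then $X=X_{e,d}$.
\end{claim}
\begin{proof}
Applying \eqref{zeta} to $w$ gives
\begin{equation}\label{zeta2}
\zeta\leq\frac d{ea_4}.
\end{equation}
Hence $\zeta\leq1$ for $n\geq3$. For $n=2$ this follows as well, since $2\zeta\in\bZ$. For $n=1$, the image of $|L|$ is a surface of degree at least $3$ and $\zeta\in\bZ$, so again $\zeta\leq1$.

If $\lambda(v)<1$, then $\nu(v)\geq1$. If $\lambda(v)=1$, then $v$ is the only point at infinity and has degree one. Here $\nu(v)\geq0$, and the residue theorem gives $\nu(v)\geq1$. Now
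$$\sum\nu(v)\deg v\leq(a_1+a_2)\zeta<3.$$
The last inequality follows from $\zeta\leq1$ if $a_3=1$, from $\zeta\leq\frac35$ if $n=18$, and otherwise from $\zeta\leq3/e$ and Lemma~\ref{lem first}. Therefore $0\leq2g(C)-2\leq1$. So $g(C)=1$ and all $\nu(v)$ equal $1$. As $\wp\notin A'$, we have $2\delta\geq e$.

In the last situation $\zeta\leq1/\delta$, so there is a single point at infinity by Lemma~\ref{lem wp}(1). Put $B_0=\bC[x,y,z,w]/(f)$. Pole orders show that the sum $B_0[\wp]+B_0[\wp]\partial\wp$ is direct. Its Hilbert series is $P_R$, so it equals $R$.
\end{proof}

\begin{claim}\label{claim bir}
If $a_3>1$, then $A'\subset\Frac A$.
\end{claim}
\begin{proof}
Let $H$ be the divisor on $\Sigma$ defined by $A$, and put $\chi_j=\chi(\Sigma,\lfloor jH\rfloor)$. The surface $\Sigma$ is rational, so $\chi_0=1$. For $0<j\leq a_2$, vanishing, Lemma~\ref{lem form} and Claim~\ref{claim delta} give $\chi_{-j}=h^0(K_\Sigma+\lceil jH\rceil)=0$. The Koszul complex of general sections $y-\alpha x^{a_1}$ and $z-\beta x^{a_2}$ now gives
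$$[K':\bC(y,z)]=\chi_{a_1}-\chi_0-\chi_{a_1-a_2}+\chi_{-a_2}\leq\dim R_{a_1}-1-\chi_{a_1-a_2}=1.\qedhere$$
\end{proof}

Suppose that $a_3=1$, so $n\leq3$. The divisor $H$ defined by $\bC[R_1]$ is free, with $H^2\geq2$. Restriction to a general member and vanishing show that $K_\Sigma+2H$ has a section. So there is a regular derivation of degree $1$, and $e=2$, $\zeta=1$. For $n=3$ we conclude by Claim~\ref{claim delta}.

For $n=1,2$ the ring $R$ is factorial, so there is no quadratic relation of rank at most $4$ on $R_1$. This excludes $n=2$. For $n=1$, the image of $|L|$ is a non-degenerate surface of degree at most $4$ on a smooth quadric. It is then cut out by a pencil of quadrics, which has a singular member. So $n=1$ is excluded too.

Suppose that $n=18$. By Proposition~\ref{prop prime}(3), every curve in $\Proj A$ is dominated by a divisor of $X$. Then Claim~\ref{claim bir} gives $A'=A$, contradicting $w\in A'$.

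From now on $a_3>1$ and $x$ is prime. Call a curve in the affine $(y,z)$-plane \emph{missing} if some element of $A'$ has a pole along it. A missing curve is a line $y=\alpha$. Otherwise choose $H$ containing it, and let $\Phi\subset\Sigma$ be a general fiber of $y$. Then $\deg\lceil H\rceil|_\Phi\geq2$. By vanishing, $K_\Sigma+\Phi+\lceil H\rceil$ has a section, and so does $K_\Sigma+\lceil(a_1+1)H\rceil$. This gives a regular derivation of degree $a_1<e/2$, contrary to Claim~\ref{claim delta}. Two missing lines would give one of degree $a_2-a_1$, by Lemma~\ref{lem denom}. So there is at most one.

\medskip
\emph{Case 1: no line is missing.} Then $A'\subset A[1/x]$. Let $j$ be maximal such that $J/x^j$ is regular. Claim~\ref{claim delta} gives $2(a_1+a_2-j)\geq e$, so $j\leq a_1$ and $j<a_2$. As $(\partial w/\partial z)J$ is regular, $x^j\partial w/\partial z$ lies in $R$. Its degree is less than $a_3$, so it lies in $A$. Integrating, and using $R\cap\bC[x^{\pm1},y]=\bC[x,y]$, we obtain
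$$x^iw=q\in A,\qquad1\leq i\leq j,\quad x\nmid q.$$

So $\bar y,\bar z$ satisfy an irreducible binomial relation $h$, of degree $l=\operatorname{lcm}(a_1,a_2)$. It is not linear in $z$, so $a_1\nmid a_2$. We have $a_3<e\leq l\leq\deg q\leq a_3+a_1$. It follows that $\bar q$ is a scalar multiple of $h$, and $l=a_3+i$. Also $e=l$, since otherwise $\bar f$ would involve only $y,z$. Thus we may take $f=x^iw-q$, and
$$a_3<l\leq\tfrac23(a_1+a_2+a_3).$$
The list leaves the following possibilities:
$$\begin{array}{c|cccc}
(a_1,a_2,a_3)&(2,3,4)&(2,3,5)&(2,5,9)&(3,4,11)\\ \hline
n&23,32,37&27,33,38,42&65,77&83\\
e&6&6&10&12
\end{array}$$

The ring $B_0=\bC[x,y,z,w]/(f)$ is factorial by Nagata's criterion. The map $B_0/x\to R/x$ is injective. Indeed, otherwise $\bar w$ is algebraic over $\bC[\bar y]$, hence proportional to a monomial in $\bar y,\bar z$ of degree $a_3$, contrary to the minimality of the generators. So $A'=B_0$. This excludes $n=23,27$, where $a_4<e$.

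In the other cases $e<a_4$, and the new generator $u_0\in R_e$ is transcendental over $B_0$. Apply Lemma~\ref{lem trace} to $B=B_0[u_0]$. In case (1) we have $X=X_{e,d}$. As $e$ is not an index in $B_X$, Lemma~\ref{lem index} gives $e\mid d$. So $n\in\{37,38,83\}$ and $e=d/3$.

In case (2), $Z=\Div(b)$ with $1\leq\deg b\leq s=d/2-a_4$. We exclude each possibility.
\begin{itemize}
\item For $n=32,38$ we have $s=1$ and $b=x$. Lemma~\ref{lem poles}(4) gives a point of index $6$ for $n=32$, and of index divisible by $3$ for $n=38$. The indices in the baskets are $2,3,7$ and $2,5,8$.
\item For $n=33$ we have $s=\frac32$ and $b=x$, contradicting Lemma~\ref{lem poles}(3).
\item For $n=65$ we have $s=\frac52$, and $b$ is $x$, $y-\alpha x^2$ or $x^2$. All monomials of degree $12$ or $13$ in $y,z,w,u_0$ are divisible by $y$. So these contradict parts (1), (2) and (3) of Lemma~\ref{lem poles}, respectively.
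\end{itemize}

\medskip
\emph{Case 2: one line is missing.} We may assume that it is $y=0$. Then $J/y$ is regular of degree $\delta=a_2$, so $e=2a_2$ and $a_1<a_2$. The elements $\bar y,\bar z$ are algebraically independent. Otherwise a binomial $h$ as above has $h/x\in R$, so $(\partial h/\partial z)J/x$ is regular. Then $J/(xy)$ is regular, contrary to Claim~\ref{claim delta}. Hence $A'\subset A[1/y]$.

As $J/y^2$ is not regular, Lemma~\ref{lem denom} shows that an element $g\in A'$ with exact denominator $y^j$, $j\geq1$, satisfies
\begin{equation}\label{den}
\deg g\geq a_2+j(a_2-a_1).
\end{equation}
Since $\bar f$ involves a generator other than $y,z$, we have $2a_2=e\geq a_1+a_3$. Applying \eqref{den} to $w$ gives $a_1+a_3=2a_2$, and we may take $f=yw-q$ with $q\in A$ monic and quadratic in $z$. As $q$ factors modulo $y$, the element $y$ is not prime, so $n\notin\cE$. The list leaves
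$$n\in\{15,35,37,57,75\}\quad\text{or}\quad n\in\{26,45,66,84\}.$$
In the first group $a_4=3\delta=d/2$, and Claim~\ref{claim delta} applies.

For the second group, the weights are $(1,3,5,6)$, $(3,4,5,8)$, $(5,6,7,9)$ and $(7,8,9,12)$. Put $B_0=\bC[x,y,z,w]/(f)$. We claim that there is $g\in A'_{a_4}\setminus B_0$. For $n=66,84$ take $g=t$. For $n=26,45$, the indices are $3,6$ and $3,4,8$. By \eqref{zeta2} and Lemma~\ref{lem wp}(1), there is a single point $v$ at infinity, and $\lambda(v)=1/\delta$. The center of $v$ on $X$ is non-Gorenstein, so it is a closed point. An element of $R_{2\delta}$ vanishing there has at most a simple pole on $C$, and so lies in $A'$. Since $(B_0)_{2\delta}$ has codimension $2$ in $R_{2\delta}=R_{a_4}$, the claim follows.

Let $y^j$ be the denominator of $g$. As $R$ and $B_0$ agree in degrees less than $a_4$, we have $\bar g\notin B_0/x=\bC[y,z,z^2/y]$. So $\bar g$ has a monomial $z^i/y^k$ with $0<k\leq j$. By \eqref{zeta} and $\zeta\geq1/a_2$,
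$$ia_2=a_4+ka_1\leq a_4+ja_1\leq a_2d/a_3.$$
The only solution is $n=26$ with $i=k=j=3$. It contradicts \eqref{den}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Propositions~\ref{prop A} and~\ref{prop B} give the equations. Varying their coefficients gives a flat family of Gorenstein graded rings with the same $a$-invariant, hence a $\bQ$-Gorenstein deformation of $X$. In a general member, the equation of degree $e$, if present, eliminates the variable of degree $e$. What remains is a general hypersurface of degree $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \cite[Theorem~1.1]{CC08}, volume $\frac1{330}$ implies type No.~95. The anti-canonical model has the same type as $X$. For the $12$ types, $d=2a_4$ and Theorem~\ref{mainthm} gives a hypersurface. Since $a_4$ is not an index in the basket, its equation contains $t^2$ by Lemma~\ref{lem index}. We complete the square.
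\end{proof}

\section{The eleven exceptional types}\label{sec 6}

The model for the construction is the classical smooth Fano $3$-fold of degree $4$ whose anti-canonical system has base points, No.~2-1 in the Mori--Mukai list.

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Choose coprime integers $(a,\delta)$ and a construction as follows.
$$\begin{array}{c|cccccccc|ccc}
&\multicolumn{8}{c|}{\text{I}}&\multicolumn{3}{c}{\text{II}}\\ \hline
n&2&9&13&20&23&32&40&60&1&12&39\\
a&1&1&3&1&2&4&3&4&1&1&3\\
\delta&1&2&2&3&3&3&4&5&1&2&4
\end{array}$$
Put $\epsilon=\delta-a$ and $b=\delta+\epsilon$. Take variables $x,\sigma_0,\sigma_1$ of bidegrees $(0,1)$, $(1,0)$, $(1,\epsilon)$, and four more variables with one equation:
$$\begin{array}{c|cccc|l}
&\alpha&\beta&\gamma&\eta&\\ \hline
\text{I}&(-1,a)&(-1,\delta)&(-1,a+\delta)&(-1,a+2\delta)&x^\delta=\sigma_0\beta-\sigma_1\alpha\\
\text{II}&(-1,a)&(-2,\delta)&(-2,2\delta)&(-3,3\delta)&x^\delta=\sigma_0^2\beta-\sigma_1\alpha
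\end{array}$$
Add a general bihomogeneous equation $\eta^2=g(x,\sigma_0,\sigma_1,\alpha,\beta,\gamma)$. Let $X$ be $\Proj$ of the part of bidegree $(0,*)$ of this complete intersection. Then $X=\tilde X/(\bC^*)^2$, where $\tilde X$ is the open set $(\sigma_0,\sigma_1)\neq0$, $(\alpha,\beta,\gamma,\eta)\neq0$. Its complement has codimension $2$, and all stabilizers on $\tilde X$ are finite cyclic groups.

Where $x\neq0$, the stabilizers are trivial and $(\alpha,\beta)\neq0$. The polynomial $g$ contains monomials $\alpha^*x^*$ and $\beta^*x^*$, where $*$ denotes a suitable exponent. So $X$ is smooth there by Bertini's theorem.

Where $x=0$, we use the following monomials of $g$.
\begin{itemize}
\item In I: $\sigma_1\gamma^3$; then $\sigma_0^*\alpha^*$, replaced by $\sigma_0^*\alpha^*\gamma$ and $\sigma_0^*\alpha^*\sigma_1$ if $a=3$; and $\sigma_1^*\beta^*$, replaced by $\sigma_1^*\beta^*\gamma$ if $b=4$ and by $\sigma_1^*\beta^*\sigma_0$ if $b=5$.
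\item In II: $\gamma^3$, $\sigma_0^*\alpha^*$ and $\sigma_1^*\beta^*$, the last replaced by $\sigma_1^2\beta^3\gamma$ if $n=12$.
\end{itemize}
At a base point the only non-zero coordinates are $(\sigma_0,\gamma)$, $(\sigma_0,\alpha)$ or $(\sigma_1,\beta)$, and one of these monomials has non-zero differential. So $\tilde X\cap(x=0)$ is smooth, and hence so is $\tilde X$.

By adjunction, the anti-canonical class has bidegree $(0,1)$, which is that of $x$. Hence a stabilizer acts on a slice of $(x=0)$ with determinant one. It acts faithfully, since the general stabilizer on $(x=0)$ is trivial, as $\gcd(a,\epsilon)=1$. So the singularities of $X$ are of type $\frac1r(1,c,-c)$ with $\gcd(c,r)=1$. Thus $X$ is a terminal Fano $3$-fold, and the part of bidegree $(0,*)$ is its anti-canonical ring.

Summing over the monomials in $\sigma_0,\sigma_1$, we find its Hilbert series to be
$$\frac{1-T^\delta}{1-T}\cdot\frac{F(1)-T^\epsilon F(T^\epsilon)}{1-T^\epsilon},$$
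understood as a limit when $\epsilon=0$. Here $F(z)$ is
$$\frac{1+zT^{a+2\delta}}{(1-zT^a)(1-zT^\delta)(1-zT^{a+\delta})}\quad\text{or}\quad\frac{1+z^3T^{3\delta}}{(1-zT^a)(1-z^2T^\delta)(1-z^2T^{2\delta})}$$
in I or II respectively. Clearing denominators gives $(1-T^d)/\Pi$, with weights $\{a,\delta,b,a+\delta\}$ in I and $\{a,\delta,b,b+\epsilon\}$ in II. These are the weights of No.~$n$. The Hilbert series determines the volume and the basket \cite{Fl89}, so $X$ is of type No.~$n$.

The divisors $(\sigma_0=0)$ and $(\sigma_1=0)$ are disjoint, so $\rho(X)\geq2$. The singularities of $X$ are rigid \cite{Sch71}, so its deformations have $b_2\geq2$. A weighted hypersurface of dimension $3$ has $b_2=1$.
\end{proof}

\end{document}
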